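# Interval structure of the Pieri formula: quantum K-theory and arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pons proved that the Pieri formula for double Grothendieck polynomials is an alternating sum over a Bruhat interval. We extend her theorem to equivariant quantum K-theory, where the sum runs over a tilted Bruhat interval. We determine exactly which other Lie types satisfy the classical statement, and which satisfy the quantum one. We also classify, in every Coxeter group, the parabolic subgroups whose associated products of 0-Hecke operators expand over an interval.

## 1. Introduction

The equivariant Grothendieck ring of a flag variety has a basis of Schubert classes $\mathcal O^\sigma$, indexed by the Weyl group $W$. In type $A$ these are represented by the double Grothendieck polynomials $G_\sigma$. The Pieri formula, also named after Monk and Chevalley, describes the product by a divisor class $\mathcal O^{s_k}$. We normalize it as
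$$P_k(\sigma)=e^{\varpi_k-\sigma\varpi_k}\,(1-\mathcal O^{s_k})\cdot\mathcal O^\sigma ,$$
where $\varpi_k$ is a fundamental weight. In type $A$, this is $G_\sigma\, y_{\sigma_1}\cdots y_{\sigma_k}/(x_1\cdots x_k)$.

Lascoux [La] expressed this polynomial through a product $\hat\pi_u\pi_v$ of 0-Hecke operators. Here $v$ lies in a maximal parabolic subgroup and $u$ is a minimal coset representative. Lenart and Postnikov [LP] expanded $P_k(\sigma)$, in all types, as a sum over chains of the Bruhat order. Pons then identified the set of endpoints of these chains.

**Theorem 1.1** (Pons [P1], [P2, Chapter 4]). *In type $A$, for all $k$ and $\sigma$, there is an element $\eta$ such that*
$$P_k(\sigma)=\sum_{\mu\in[\sigma,\eta]}(-1)^{\ell(\mu)-\ell(\sigma)}\,\mathcal O^\mu. \tag{I}$$

The chain formula has since been extended to equivariant quantum K-theory by Lenart, Naito and Sagaki [LNS]. Further Pieri rules in terms of chains appear in [KNS, NNS, Sa]. To our knowledge, the interval structure has not been established beyond Theorem 1.1.

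Let $P_k^q(\sigma)$ be defined like $P_k(\sigma)$, with the quantum product. Let $[\sigma,\eta]_q$ be the *tilted Bruhat interval* of [BFP], the set of vertices lying on shortest paths from $\sigma$ to $\eta$ in the quantum Bruhat graph. Let $d(\sigma,\mu)$ be the weight of a shortest path from $\sigma$ to $\mu$. The quantum form of (I) is
$$P^q_k(\sigma)=\sum_{\mu\in[\sigma,\eta]_q}(-1)^{\ell(\mu)-\ell(\sigma)}\,Q^{d(\sigma,\mu)}\,\mathcal O^\mu. \tag{I$_q$}$$
We say that (I) or (I$_q$) *holds* for a root system and a node $k$ if every $\sigma$ admits such an $\eta$. Nodes are numbered as in Bourbaki.

**Theorem 1.2.** *For irreducible root systems, (I) and (I$_q$) hold in the following cases and in no others.*

| | (I) | (I$_q$) |
|---|---|---|
| $A_n$, any $k$ | all $n$ | all $n$ |
| $B_n$, $k=n$ | all $n$ | $n\le 3$ |
| $C_n$, $k=1$ | $n\le4$ | $n\le4$ |

*In type $A$, the element $\eta$ of (I$_q$) is obtained by applying to $\sigma$, in increasing order, all the transpositions $(a,b)$ with $a\le k<b$ that label an edge leaving $\sigma$.*

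For example, $\sigma=1324$ and $k=2$ give $\eta=\sigma\,(1,3)(2,4)(2,3)=2143$, and
$$P_2^q(1324)=\mathcal O^{1324}-\mathcal O^{2314}-\mathcal O^{1423}+\mathcal O^{2413}-Q_2\big(\mathcal O^{1234}-\mathcal O^{2134}-\mathcal O^{1243}+\mathcal O^{2143}\big).$$
One might expect Theorem 1.1 to hold for every minuscule weight. Theorem 1.2 shows that this fails in types $D$ and $E$, and in type $C_n$ from rank 5 on.

The operator form of Theorem 1.1 makes sense for any Coxeter system $(W,S)$ and any $J\subseteq S$. We say that $(W,J)$ has the *interval property* if, for all $u\in W^J$ and $v\in W_J$, there is an $\eta$ such that
$$\hat\pi_u\pi_v=\sum_{y\in[\eta,uv]}(-1)^{\ell(uv)-\ell(y)}\pi_y .$$
Pons gave a non-maximal parabolic subgroup of $\mathfrak S_6$ for which this fails, and asked which other mixed products give intervals [P2, §4.4 and Perspectives]. We answer this for all parabolic subgroups. The cases $J=\emptyset$ and $J=S$ are trivial, and the property can be checked on each irreducible factor of $W$.

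**Theorem 1.3.** *Let $(W,S)$ be an irreducible Coxeter system of finite rank, finite or infinite, and let $\emptyset\ne J\subsetneq S$. Then $(W,J)$ has the interval property if and only if one of the following holds.*

1. *$W$ has rank 2.*
2. *$W=A_n$, and $J$ is $S\setminus\{s_k\}$, $\{s_1,\dots,s_k\}$ or $\{s_k,\dots,s_n\}$ for some $k$.*
3. *$W=B_n$, with $m(s_{n-1},s_n)=4$, and $J$ is $\{s_1\}$ or $\{s_1,\dots,s_{n-1}\}$.*
4. *$(W,W_J)$ is $(B_3,B_2)$, $(B_4,B_3)$ or $(H_3,I_2(5))$.*

Section 2 collects the results that we use. Section 3 shows that the supports are closed by interval, which reduces both theorems to the existence of a unique extremal element. Section 4 translates the chain formula into a process on real numbers. We prove Theorem 1.2 in Section 5 and Theorem 1.3 in Section 6. The notion of compatible set, and the idea of enlarging a chain by its first missing label, come from Pons's proof of Theorem 1.1.

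## 2. Background

### 2.1. Bruhat order and 0-Hecke operators

We refer to [BB] for Coxeter groups. We write $W^J$ for the set of minimal representatives of $W/W_J$, and $w^J$ for the representative of $w$. Longest elements, when they exist, are denoted by $\omega$ and $\omega_J$.

The 0-Hecke algebra has generators $\pi_s$, subject to the braid relations and to $\pi_s^2=\pi_s$. We set $\hat\pi_s=\pi_s-1$. Then
$$\pi_w=\sum_{y\le w}\hat\pi_y,\qquad \hat\pi_w=\sum_{y\le w}(-1)^{\ell(w)-\ell(y)}\pi_y .$$
We use four classical facts.

- **(B1)** A Bruhat interval with more than one element has as many elements of even length as of odd length (Verma).
- **(B2)** In a coset $wW_J$, the elements above a given $y$ have a least element, and those below $y$ have a greatest element, provided there are any (Deodhar; see [LS, Proposition 3.1]).
- **(B3)** If $J\cap L=\emptyset$, then $y\le z$ if and only if $y^J\le z^J$ and $y^L\le z^L$ [BB, Theorem 2.6.1]. If $y\in W^L$, then $y\le z$ if and only if $y\le z^L$.
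- **(B4)** Call a word *rigid* if no sequence of commutations produces a factor $ss$, or a factor $sts\cdots$ of length $m(s,t)\ge3$. A rigid word is reduced, and all reduced words of its product are obtained from it by commutations (Tits; see [St]).

### 2.2. The quantum Bruhat graph

Let $W$ be the Weyl group of a root system $\Phi$. For $\beta\in\Phi^+$, there is an edge $\sigma\to\sigma s_\beta$ with label $\beta$ in two cases:

- $\ell(\sigma s_\beta)=\ell(\sigma)+1$, which gives a *Bruhat edge*, of weight $0$;
- $\ell(\sigma s_\beta)=\ell(\sigma)+1-2\langle\beta^\vee,\rho\rangle$, which gives a *quantum edge*, of weight $\beta^\vee$.

All shortest paths between two given vertices have the same weight [Po1]. If $\sigma\le\mu$, the shortest paths from $\sigma$ to $\mu$ are the saturated chains, so $[\sigma,\mu]_q=[\sigma,\mu]$.

A *reflection order* is a total order $\prec$ on $\Phi^+$ in which a root that is a positive combination of two others lies between them.

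**Theorem 2.1** (Brenti, Fomin and Postnikov [BFP]). *From any vertex to any other there is a unique path with increasing labels. It is a shortest path, and it is lexicographically first among shortest paths.*

Put $J=S\setminus\{s_k\}$ and $N=\Phi^+\setminus\Phi_J$. Fix a reflection order in which $N$ comes last. Let $E^q(\sigma)$ be the set of endpoints of increasing paths from $\sigma$ with labels in $N$. Recall that $\varpi_k$ is *minuscule* if $\langle\beta^\vee,\varpi_k\rangle=1$ for all $\beta\in N$.

**Theorem 2.2** (Lenart and Postnikov [LP]; Lenart, Naito and Sagaki [LNS]). *If $\varpi_k$ is minuscule, then*
$$P_k^q(\sigma)=\sum_{\mu\in E^q(\sigma)}(-1)^{\ell(\mu)-\ell(\sigma)}Q^{d(\sigma,\mu)}\mathcal O^\mu ,$$
*and $P_k(\sigma)$ is obtained by setting $Q=0$.*

This is the minuscule case of their Chevalley formula. The $(-\varpi_k)$-chain of roots lists $N$ in increasing order. All its hyperplanes contain $\varpi_k$, so all terms carry the same exponential.

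## 3. Closure by interval

### 3.1. Products of operators

The first statement is proved in [P2, Chapter 4] for the symmetric group, and the argument carries over.

**Proposition 3.1.** *Let $u\in W^J$ and $v\in W_J$. Then $\hat\pi_u\pi_v=\sum_{y\in F(u,v)}(-1)^{\ell(uv)-\ell(y)}\pi_y$, where*
$$F(u,v)=\{y\le uv:\ y\not\le uv'\text{ for all }v'<v\}.$$

*Proof.* We have $\hat\pi_u\pi_v=\sum_{v'\le v}\hat\pi_{uv'}$. By (B2), the elements $v'\le v$ with $y\le uv'$ form an interval, possibly empty. By (B1), the coefficient of $\pi_y$ vanishes unless this interval is $\{v\}$. ∎

So $F(u,v)$ is an interval exactly when it has a least element. Since $\hat\pi_s\pi_y$ equals $\pi_{sy}-\pi_y$ if $sy>y$ and $0$ otherwise, we also have
$$F(su,v)=\{y,\,sy:\ y\in F(u,v),\ sy>y\}\qquad\text{for }u<su\in W^J. \tag{3.1}$$
If $W$ is finite and $uv=\omega\sigma$, left multiplication by $\omega$ sends $F(u,v)$ to
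$$E_J(\sigma)=\{\mu\ge\sigma:\ [\sigma,\mu]\cap\sigma W_J=\{\sigma\}\}.$$

**Lemma 3.2.** *Let $L=S\setminus J$. The minimal elements of $F(u,v)$ are those of $F(u,v)\cap W^L$. Suppose that $x$ is a product of generators in $L$ that commute with all of $J$. Then $ux\in W^J$, and $F(ux,v)$ has the same minimal elements as $F(u,v)$.*

*Proof.* If $y\le uv$, then $y^J\le u=(uv')^J$. By (B3), $y\le uv'$ is then equivalent to $y^L\le uv'$. Hence $y\in F(u,v)$ implies $y^L\in F(u,v)$.

The set $F(u,v)\cap W^L$ depends only on the cosets $uv'W_L$, and these do not change when $u$ is replaced by $ux$. Finally, $x$ fixes the simple roots of $J$, so $ux\in W^J$. ∎

### 3.2. Increasing paths

**Proposition 3.3.** *If $\nu\in E^q(\sigma)$, then $[\sigma,\nu]_q\subseteq E^q(\sigma)$. The elements of $E^q(\sigma)$ reached by Bruhat edges only are those of $E_J(\sigma)$.*

*Proof.* By Theorem 2.1, $\nu\in E^q(\sigma)$ if and only if no shortest path from $\sigma$ to $\nu$ begins with a label in $\Phi_J$. This condition passes to every $\mu\in[\sigma,\nu]_q$. For $\nu\ge\sigma$, it says that no saturated chain from $\sigma$ to $\nu$ takes its first step inside $\sigma W_J$, that is, $\nu\in E_J(\sigma)$. ∎

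For minuscule $\varpi_k$, statement (I) is therefore the interval property of $(W,S\setminus\{s_k\})$.

## 4. Enumeration of chains

In this section $\varpi_k$ is minuscule. For $\beta,\gamma\in N$ we have $1-\langle\gamma^\vee,\beta\rangle=\langle s_\beta\gamma^\vee,\varpi_k\rangle\le1$. Hence all pairings between roots of $N$ are nonnegative.

### 4.1. Description by points

We use the standard lift of the quantum Bruhat graph to the affine Weyl group (see [INS]). Consider points $p$ of the real span of the coroots such that no $\langle p,\beta\rangle$ is an integer. Such a point can be written uniquely as $p=\sigma^{-1}p_0-\xi$. Here $\sigma\in W$, $\xi$ is in the coroot lattice, and $0<\langle p_0,\beta\rangle<1$ for all $\beta\in\Phi^+$. We say that $p$ *lies over* $\sigma$, and we put
$$\tilde\ell(p)=-\sum_{\gamma\in\Phi^+}\lfloor\langle p,\gamma\rangle\rfloor=\ell(\sigma)+2\langle\xi,\rho\rangle .$$

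**Lemma 4.1.** *Let $p$ lie over $\sigma$, let $\beta\in\Phi^+$ and $m\in\mathbb Z$, and put $p'=p-(\langle p,\beta\rangle-m)\beta^\vee$. This point lies over $\sigma s_\beta$.*

1. *We have $\tilde\ell(p')=\tilde\ell(p)+1$ if and only if $m=\lfloor\langle p,\beta\rangle\rfloor$ and $\sigma\to\sigma s_\beta$ is an edge.*
2. *Let $\beta\in N$ and $m=\lfloor\langle p,\beta\rangle\rfloor$. Then $\sigma\to\sigma s_\beta$ is an edge if and only if $\lfloor\langle p',\gamma\rangle\rfloor=\lfloor\langle p,\gamma\rangle\rfloor$ for all $\gamma\succ\beta$.*

*Proof.* For a root $\gamma$, put $\delta_\gamma=\lfloor\langle p,\gamma\rangle\rfloor-\lfloor\langle p',\gamma\rangle\rfloor$. Then $\delta_{-\gamma}=\delta_{s_\beta\gamma}=-\delta_\gamma$. Therefore
$$\tilde\ell(p')-\tilde\ell(p)=\delta_\beta+\sum_{\gamma\in I}\delta_\gamma,\qquad I=\{\gamma\in\Phi^+\setminus\{\beta\}:\ s_\beta\gamma<0\}.$$
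Here $\delta_\beta=2(\lfloor\langle p,\beta\rangle\rfloor-m)+1$. For $\gamma\in I$ we have $\langle\beta^\vee,\gamma\rangle>0$, so $\delta_\gamma$ is zero or has the sign of $\delta_\beta$. The total can thus be $1$ only if $m=\lfloor\langle p,\beta\rangle\rfloor$.

For this $m$, the vector $\xi$ is unchanged if $\sigma\beta>0$, and increases by $\beta^\vee$ otherwise. The second formula for $\tilde\ell$ then gives (1).

The involution $\gamma\mapsto-s_\beta\gamma$ of $I$ preserves $\delta$. It exchanges the roots before $\beta$ with those after $\beta$. So there is an edge if and only if $\delta_\gamma=0$ for all $\gamma\in I$ with $\gamma\succ\beta$.

It remains to consider $\gamma\succ\beta$ with $s_\beta\gamma>0$. If $\langle\gamma^\vee,\beta\rangle>0$, then $\langle s_\beta\gamma^\vee,\varpi_k\rangle\le0$, so $s_\beta\gamma\in\Phi_J^+$. Then $\gamma$ lies between $s_\beta\gamma$ and $\beta$, which contradicts $\gamma\succ\beta$. Hence $\gamma$ is orthogonal to $\beta$, and $\delta_\gamma=0$. ∎

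Fix $p$ over $\sigma$. The *value* of $\beta\in N$ at a point $x$ is
$$f_\beta(x)=\langle x,\beta\rangle-\lfloor\langle p,\beta\rangle\rfloor .$$
At $p$, all values lie in $(0,1)$. The *step* $\beta$ is the reflection $x\mapsto x-f_\beta(x)\beta^\vee$. It subtracts $\langle\beta^\vee,\gamma\rangle f_\beta(x)$ from the value of $\gamma$, so values never increase in what follows.

A step is *allowed* if the values of all later roots stay positive. A set $D\subseteq N$ is *valid* if its steps, performed in increasing order from $p$, are all allowed. By Lemma 4.1, the valid sets are the label sets of the increasing paths from $\sigma$. We denote the endpoint by $\sigma_D$; it is at distance $|D|$ from $\sigma$. Valid sets are unchanged if $p$ is translated by a coweight.

To recognize Bruhat edges, take $p=\sigma^{-1}p_0$ with $p_0$ close to $0$. As long as only Bruhat edges have been used, $\xi=0$. An allowed step $\beta$ is then a Bruhat edge exactly when its value is less than $1/2$, or equivalently when $\lfloor\langle p,\beta\rangle\rfloor=0$. So the path of a valid set $D$ has only Bruhat edges if and only if $D$ is contained in
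$$N^+=\{\beta\in N:\ \sigma\beta>0\}=\{\beta\in N:\ f_\beta(p)<1/2\}.$$

### 4.2. The greedy chain

Let $N'$ be $N$ or $N^+$. The *greedy set* $\Gamma$ is obtained by scanning $N'$ in increasing order and performing every allowed step. If $D\subseteq N'$ is valid and $D\ne\Gamma$, then the first root at which they differ belongs to $\Gamma$.

**Lemma 4.2.** *Suppose that, for every valid $D\subseteq N'$ other than $\Gamma$, the set $D\cup\{\beta\}$ is valid, where $\beta=\min(\Gamma\setminus D)$. Then $E^q(\sigma)=[\sigma,\sigma_\Gamma]_q$ if $N'=N$, and $E_J(\sigma)=[\sigma,\sigma_\Gamma]$ if $N'=N^+$.*

*Proof.* The final points of $D$ and $D\cup\{\beta\}$ differ by a conjugate of the step $\beta$, and their values of $\tilde\ell$ differ by one. Lemma 4.1(1) gives an edge $\sigma_D\to\sigma_{D\cup\{\beta\}}$. Repeating the argument gives a path of length $|\Gamma|-|D|$ from $\sigma_D$ to $\sigma_\Gamma$. Thus $\sigma_D\in[\sigma,\sigma_\Gamma]_q$. The reverse inclusion is Proposition 3.3. ∎

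In the other direction, an interval $[\sigma,\eta]_q$ has a single element at maximal distance from $\sigma$. So **(I$_q$) fails as soon as two valid sets have the maximal size**. If moreover $N^+=N$, then (I) fails too.

## 5. Interval structure

### 5.1. Type A and compatible sets

Here $W=\mathfrak S_n$, and $N$ consists of the roots $(a,b)=e_a-e_b$ with $a\le k<b$. Place $(a,b)$ in row $a$ and column $n+1-b$ of a grid. The order $\prec$ increases to the right along rows and downwards along columns.

Two distinct cells are *aligned* if they share a row or a column. Their pairing is then $1$, and it is $0$ otherwise. We say that $\gamma$ *blocks* $\beta$ at $x$ if they are aligned, $\gamma\succ\beta$, and $f_\gamma(x)<f_\beta(x)$. A step is allowed if and only if it is not blocked.

Consider a rectangle with top left corner $\theta$, bottom right corner $\gamma$, and other corners $\alpha$ and $\beta$. Since $\theta+\gamma=\alpha+\beta$,
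$$f_\theta+f_\gamma-f_\alpha-f_\beta\ \text{ is a constant integer.} \tag{5.1}$$

Let $T$ be the set of cells that are not blocked at $p$. These are the labels in $N$ of the edges leaving $\sigma$. Explicitly, $(a,b)\in T$ when no $\sigma(c)$ with $a<c<b$ lies in the cyclic interval from $\sigma(a)$ to $\sigma(b)$ [Le].

**Definition 5.1.** A set $D\subseteq T$ is *compatible* if it contains every cell of $T$ that has both a cell of $D$ to its right and a cell of $D$ below it.

This is Pons's condition, now applied to quantum edges as well. It is the condition defining Postnikov's Le-diagrams [Po2], restricted to $T$.

**Proposition 5.2.** *The valid sets are the compatible subsets of $T$.*

*Proof.* **A blocked cell stays blocked.** Suppose that $\gamma$ blocks $\beta$ at $x$, and perform an allowed step $\alpha\prec\beta$. The difference $f_\beta-f_\gamma$ decreases only if $\alpha$ is aligned with $\beta$ and not with $\gamma$. In that case $\alpha$ and $\gamma$ are opposite corners of a rectangle with other corners $\beta$ and $\beta'$.

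At $x$ we have $f_{\beta'}>f_\alpha$, because $\alpha$ is allowed. So the integer $(f_\beta-f_\gamma)+(f_{\beta'}-f_\alpha)$ is at least $1$. As $f_{\beta'}<1$, we get $f_\beta-f_\alpha>f_\gamma$, and $\gamma$ still blocks $\beta$ after the step. In particular, valid sets are contained in $T$.

**Compatible sets are valid.** Let $D$ be compatible, and suppose that $\beta$ is its first step that is not allowed. Since $\beta\in T$, some earlier step $\alpha\in D$, performed from a point $x$, causes a cell $\gamma$ to start blocking $\beta$. Then $\alpha$ is aligned with $\gamma$ and not with $\beta$. We obtain a rectangle as in (5.1), and $g=f_\alpha+f_\beta-f_\gamma$ is positive at $x$.

The function $g-f_\theta$ is constant, so $g$ never increases and $g(p)>0$. Since $\alpha,\beta\in T$, we also have $g(p)<\min(f_\alpha(p),f_\beta(p))$. Thus $0<g(p)<1$, which forces $g=f_\theta$.

We claim that $\theta\in T$. Suppose that $\nu$ blocks $\theta$ at $p$. The claim is symmetric in rows and columns, and in $\alpha$ and $\beta$. So we may assume that $\nu$ is in the row of $\theta$ and that $\beta$ is in its column. Let $\nu'$ be the cell in the row of $\beta$ and the column of $\nu$. By (5.1), $f_{\nu'}(p)$ is congruent modulo $1$ to $f_\beta(p)-f_\theta(p)+f_\nu(p)$. This number lies in $(0,f_\beta(p))$. So $\nu'$ blocks $\beta$ at $p$, a contradiction.

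By compatibility, $\theta\in D$. The step $\theta$ precedes $\alpha$ and makes $f_\theta$ negative. This contradicts $g(x)>0$.

**Valid sets are compatible.** Let $D$ be valid. Suppose that $\theta\in T\setminus D$ has cells of $D$ to its right and below it. Call the two nearest ones $\alpha\prec\beta$, and let $\gamma$ complete the rectangle. At $p$, both $f_\alpha$ and $f_\beta$ lie between $f_\theta$ and $f_\gamma$. So the integer (5.1) is $0$.

Let $x$ be the point from which the step $\alpha$ is performed. The steps before $\theta$ keep $f_\theta$ positive, and those between $\theta$ and $\alpha$ are not aligned with $\theta$. Hence $f_\theta(x)>0$. After the step $\alpha$, the value of $\gamma$ is
$$f_\gamma(x)-f_\alpha(x)=f_\beta(x)-f_\theta(x)<f_\beta(x).$$
So $\beta$ is blocked, and it stays blocked. This contradicts the validity of $D$. ∎

**Corollary 5.3.** *In type $A$, (I$_q$) holds with $\eta=\sigma_T$, and (I) holds with $\eta=\sigma_{T\cap N^+}$.*

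*Proof.* A cell of $T$ with a cell of $N^+$ to its right has value less than $1/2$, so it lies in $N^+$. Hence $T\cap N'$ is compatible for both choices of $N'$, and it is the greedy set $\Gamma$.

Let $D\subsetneq\Gamma$ be compatible, and let $\beta=\min(\Gamma\setminus D)$. A cell violating the compatibility of $D\cup\{\beta\}$ would belong to $\Gamma\setminus D$ and precede $\beta$, which is impossible. So Lemma 4.2 applies. ∎

The second assertion is Theorem 1.1.

### 5.2. Type C

Let $k=1$. Write $\bar j$, $0$ and $j$ for the roots $e_1+e_j$, $2e_1$ and $e_1-e_j$, ordered by
$$\bar2\prec\dots\prec\bar n\prec0\prec n\prec\dots\prec2 .$$
After translating $p$ by a coweight, we may assume $0<p_1<1/2$ and $|p_j|<1/2$. The definition of allowed steps gives two rules.

- **(C1)** At a point $x$ reached by barred steps, $\bar j$ is allowed if and only if $0<-x_j<x_1$, and the interval $(-x_j,x_1)$ contains no $x_l$ with $l\ge2$ and no $-x_l$ with $l>j$. The step replaces $(x_1,x_j)$ by $(-x_j,-x_1)$.
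- **(C2)** An unbarred step subtracts the same amount from all later values. Let $R(x)$ be the set of unbarred labels whose value at $x$ is smaller than all later values. Once the barred steps have led to $x$, the valid completions are all the subsets of $R(x)$.

The values of $0$ and $j$ are the distances from $x_1$ down to $-x_1$ and to $x_j$ on the circle $\mathbb R/\mathbb Z$. An allowed barred step has value less than $1/2$. So the greedy sets of $N$ and $N^+$ have the same barred labels.

**Proposition 5.4.** *For $C_n$ and $k=1$, both (I) and (I$_q$) hold if $n\le4$, and both fail if $n\ge5$.*

*Proof.* Let $n\le4$. We check the hypothesis of Lemma 4.2. It is clear from (C2) when $\beta$ is unbarred. So let $\beta=\bar j$, let $x$ be the point reached by the greedy steps before it, and put $t=-x_j$.

*First suppose that $(t,x_1)$ contains no $\pm x_l$ with $l\ge2$.* By (C1), the later barred steps of $D$ remain allowed when $\bar j$ is inserted. We compare the points reached at the end of the barred steps.

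- If $D$ has no later barred step, the insertion changes coordinates $1$ and $j$ from $(x_1,-t)$ to $(t,-x_1)$.
- If $\bar l$ is its first later barred step, the insertion changes coordinates $j$ and $l$ from $(-t,-x_1)$ to $(-x_1,-t)$.

In the ordering of the unbarred labels by value, the only effect is to exchange two consecutive labels: $0$ and $j$ in the first case, $l$ and $j$ in the second. In both cases the earlier label receives the smaller value. So $R$ can only grow, and $D\cup\{\bar j\}$ is valid.

*Now suppose that $(t,x_1)$ contains such a number.* By (C1), it is some $-x_l$ with $l<j$; choose the largest one. The step $\bar l$ was not performed, since $-x_l$ would otherwise be an earlier, and larger, first coordinate. Some step was performed between $\bar l$ and $\bar j$, since $\bar l$ would otherwise have been allowed. This forces $n=4$ and
$$p_1>-p_3>-p_2>-p_4>0 .$$

We treat this alcove directly, with $p=\frac1{10}(4,-2,-3,-1)$. The valid sets of barred labels are the subsets of $\{\bar3,\bar4\}$. The set $R$ is $\{0,2\}$ if $\bar4$ is used, and $\{4,2\}$ otherwise. So every valid set can be enlarged, one label at a time, to
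$$D_1=\{\bar3,4,2\}\qquad\text{or}\qquad \Gamma=\{\bar3,\bar4,0,2\}.$$
The final points of these two sets are $\frac1{10}(-2,-1,-4,3)$ and $\frac1{10}(-2,-1,-4,-3)$. They differ by a reflection, so Lemma 4.1 gives an edge $\sigma_{D_1}\to\sigma_\Gamma$. As in Lemma 4.2, it follows that $E^q(\sigma)=[\sigma,\sigma_\Gamma]_q$.

For (I) in this alcove, look at the point $\sigma^{-1}p_0$ before translation. If its first coordinate is positive, then $N^+=N$ and we are done. Otherwise its other coordinates are positive, and $N^+$ contains no unbarred label. The valid subsets of $N^+$ are then those of $\{\bar3,\bar4\}$, and Lemma 4.2 applies.

Finally, let $n\ge5$. Take
$$p=\varepsilon\,(4,-2,-3,-1,c_5,\dots,c_n),\qquad 1>c_5>\dots>c_n>0,$$
with $\varepsilon>0$ small. Then $N^+=N$, and the valid sets of barred labels are again the subsets of $\{\bar3,\bar4\}$. Now $R$ is $\{5,2\}$ if $\bar4$ is used, and $\{5,4,2\}$ otherwise. Both $\{\bar3,\bar4,5,2\}$ and $\{\bar3,5,4,2\}$ have the maximal size. ∎

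### 5.3. Types D and E

**Proposition 5.5.** *Let $\varpi_k$ be minuscule of type $D_n$ with $n\ge4$, $E_6$ or $E_7$. There is $\sigma\in W_J$ for which two valid sets have the maximal size. Both (I) and (I$_q$) fail.*

*Proof.* Start with $D_n$ and $k=1$. We keep the notation of §5.2, without the label $0$. Take
$$p=\varepsilon\,(n-1,-1,-2,\dots,-(n-2),0).$$
This point is positive on $N$, so $\sigma\in W_J$ and $N^+=N$. In units of $\varepsilon$, the values are
$$f_{\bar j}=n-j,\quad f_j=n+j-2\quad(2\le j<n),\qquad f_{\bar n}=f_n=n-1 .$$
A step subtracts its value from all later values, except that $\bar j$ does not affect $j$.

The first allowed step is $\overline{n-1}$. Whether or not it is performed, $\bar n$ and $n$ then have a common value $a\ge2$. The label $2$ has value $a+1$, and the labels $3,\dots,n-1$ have larger values. So either of $\bar n$ and $n$ can be used, but not both, and $3,\dots,n-1$ are never allowed. The valid sets of maximal size are $\{\overline{n-1},\bar n,2\}$ and $\{\overline{n-1},n,2\}$.

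In the other cases, the diagram contains a subdiagram $K$ of type $D_m$, with $m\ge4$, in which $k$ is the node $1$. Take the element $\sigma\in W_{J\cap K}$ just constructed. Since $\sigma\in W_J$, we have $N^+=N$ and $E^q(\sigma)=E_J(\sigma)$.

Suppose that $\mu\ge\sigma$ involves a generator $s\notin K$. A reduced word of $\mu$ then contains a reduced word of $\sigma$ with one letter $s\in J$ inserted. So $\mu\notin E_J(\sigma)$. Hence $E_J(\sigma)$ is the set already computed in $W_K$. ∎

### 5.4. Type B

Let $k=n$, so that $N$ consists of the roots $e_i$ and $e_i+e_j$.

**Proposition 5.6.** *For $B_n$ and $k=n$, (I) always holds, and (I$_q$) holds if and only if $n\le3$.*

*Proof.* **Statement (I).** View $W$ as the subgroup of $\mathfrak S_{2n}$ fixed by conjugation by the longest element. Its Bruhat order is the induced one [BB, §8.1], and $W_J=W\cap(\mathfrak S_n\times\mathfrak S_n)$.

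For $\sigma\le\mu$ in $W$, the greatest element of $\sigma(\mathfrak S_n\times\mathfrak S_n)$ below $\mu$ is unique. It is therefore fixed by the conjugation and lies in $W$. So $E_J(\sigma)$ is the intersection of $W$ with the corresponding set of type $A$. That set is an interval $[\sigma,\eta]$ stable under the conjugation, so $\eta\in W$.

**Statement (I$_q$) for $n\ge4$.** Let $z$ be the point near $0$ given by Proposition 5.5 for $D_n$ and $k=n$. Put $p=z+(\frac12,\dots,\frac12)$. The roots $e_i+e_j$ have the same small values as in type $D$, and the roots $e_i$ have values near $1/2$.

The steps $e_i+e_j$ are thus allowed exactly as in type $D$. A step $e_i$ with $i<n$ would subtract about $1$ from the value of the later root $e_i+e_n$, so it is never allowed. The step $e_n$ comes last and is always allowed. Hence two valid sets have the maximal size.

**Statement (I$_q$) for $n\le3$.** The case $B_2=C_2$ is in Proposition 5.4. For $n=3$, use the order
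$$e_1\prec e_1+e_2\prec e_1+e_3\prec e_2\prec e_2+e_3\prec e_3 .$$
Put $X=\frac12-\{x_1\}$, $Y=\{x_2\}-\frac12$ and $Z=\{x_3\}-\frac12$, where braces denote fractional parts. The rules become:

| step | allowed if and only if | effect |
|---|---|---|
| $e_1$ | $\lvert Y\rvert,\lvert Z\rvert<X$ | $X\mapsto-X$ |
| $e_1+e_2$ | $X<Y$ and $\pm Z\notin(X,Y)$ | exchanges $X$ and $Y$ |
| $e_1+e_3$ | $X<Z$ and $-Y\notin(X,Z)$ | exchanges $X$ and $Z$ |
| $e_2$ | $Y<-\lvert Z\rvert$ | $Y\mapsto-Y$ |
| $e_2+e_3$ | $Y+Z>0$ | $(Y,Z)\mapsto(-Z,-Y)$ |

The step $e_3$ is always allowed. The valid completions by the last three roots depend only on the class of $(Y,Z)$:

- class 1: $Y<-|Z|$;
- class 2: $Y+Z>0$;
- class 3: $Z<-|Y|$.

In class 3 only $e_3$ can be used, so leaving this class loses no completion. We check the hypothesis of Lemma 4.2 for each $\beta$.

If $\beta$ is $e_2$, $e_2+e_3$ or $e_3$, then $D$ has no later label except possibly $e_3$. If $\beta=e_1$, then $D$ contains neither $e_1+e_2$ nor $e_1+e_3$, and $\beta$ does not change $(Y,Z)$.

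If $\beta=e_1+e_3$, the step preserves the sign of $Y+Z$. It can change the class only when $X<Y<Z<-Y$. At such a point $e_1+e_2$ is allowed. But the greedy process has either rejected $e_1+e_2$ at this very point, or performed it and obtained $X>Y$. So this situation does not occur.

Let $\beta=e_1+e_2$. If $e_1+e_3\notin D$, note that $(X,Z)$ and $(Y,Z)$ have the same class. If $e_1+e_3\in D$, then $X<Z$ and $-Y\notin(X,Z)$, and we claim that this step remains allowed after $\beta$.

Indeed, $Y<Z$ because $Z\notin(X,Y)$. If $Y<-X<Z$, then $-Z<X<Y$ and $X<-Y$, so $-Y\in(X,Z)$, which is excluded. This proves the claim.

Inserting $\beta$ then changes the resulting pair from $(Y,X)$ to $(X,Y)$. Either both are in class 2, or the first is in class 3. ∎

### 5.5. Proof of Theorem 1.2

Suppose that $\varpi_k$ is not minuscule, and choose $\beta$ with $\langle\beta^\vee,\varpi_k\rangle\ge2$. Write $s_\beta=\sigma^{-1}s\sigma$ with $s$ simple and $s\sigma>\sigma$, so that $\sigma s_\beta$ covers $\sigma$. By Chevalley's formula, the non-equivariant coefficient of $\mathcal O^{\sigma s_\beta}$ in $P_k(\sigma)$ is $-\langle\beta^\vee,\varpi_k\rangle$. So both statements fail.

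Corollary 5.3 and Propositions 5.4–5.6 cover all the minuscule weights. ∎

## 6. Other parabolic subgroups

We return to an arbitrary Coxeter system. The nodes of $J$ are called *black* and the others *white*. When the diagram is a path $s_1,\dots,s_n$, we put $m_i=m(s_i,s_{i+1})$.

### 6.1. Pairs with the interval property

**Proposition 6.1.** *The pairs listed in Theorem 1.3 have the interval property.*

*Proof.* In rank 2, and for $(B_n,\{s_1\})$, the poset $W^{S\setminus J}$ is a chain, so Lemma 3.2 applies. The listed maximal parabolic subgroups of types $A$ and $B$ were treated in Section 5.

For $(A_n,\{s_1,\dots,s_k\})$, multiply $u$ on the right by a suitable element of $\langle s_{k+2},\dots,s_n\rangle$. By Lemma 3.2, we may then assume $u\in W^{S\setminus\{s_{k+1}\}}$, which is the maximal case. Final segments are symmetric.

There remains $H_3$, with $m(a,b)=5$, $m(b,c)=3$ and $J=\{a,b\}$. The set $W^J$ consists of the suffixes $u_0,\dots,u_{10}$ of $cbabacbabc$, together with $u_5'=ababc=au_4$. We may assume $v\ne e$.

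By (3.1), $F(u_i,v)=Y_i\cup sY_i$, where $s$ is the first letter of $u_i$ and $Y_i=\{y\in F(u_{i-1},v):sy>y\}$. Define $Y_5'$ in the same way from $u_4$. It suffices to show that these sets have least elements. Their elements are reduced products $xv$, and we list only the words $x$.

**Case $bv<v$.** We discard at each step the words that have the new letter as a left descent. This gives
$$Y_1=\{e\},\quad Y_2=\{c\},\quad Y_3\subseteq\{c,bc\},\quad Y_4\subseteq\{c,ac,abc\},$$
$$Y_5'\subseteq\{c,bc,bac,babc\},\qquad Y_5\subseteq\{bac,babc\}.$$
These are chains. Since $a$ and $c$ commute, $Y_6=Z\cup cZ$ for some $Z\subseteq Y_5$, so $Y_6$ has a least element.

All elements of $Z\cup cZ$ have left descent $b$, hence $Y_7\subseteq aZ\cup acZ$. If $bac\notin Z$, this is a chain. If $bac\in Z$, then $b\cdot abac\cdot v=babc\cdot av$ is reduced, so $abac$ is the least element of $Y_7$. Finally,
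$$Y_8\subseteq\{babac,\ bacbac,\ bacbabc\}\qquad\text{and}\qquad Y_9\subseteq aY_8$$
are chains.

**Case $av<v<bv$.** Now we obtain the chains
$$Y_1=\{e\},\quad Y_2\subseteq\{e,c\},\quad Y_3\subseteq\{b,bc\},\quad Y_4\subseteq\{ab,abc\},\quad Y_5'\subseteq\{bab,babc\}.$$
Left multiplication by $c$ lengthens every element of $F(u_4,v)$ and $F(u_5',v)$. Indeed, $c\cdot abc\cdot v=abc\cdot bv$, and $cbabc$ and $cababc$ lie in $W^J$. This settles $u_5$ and $u_6=cu_5'$.

All elements of $F(u_5',v)$ have left descent $b$, so $Y_7\subseteq cY_5'\cup acY_5'$. Let $y$ be the least element of $Y_5'$. Left multiplication by $a$ lengthens $cy$. So does left multiplication by $b$, because
$$b\cdot cbab\,v=bc\cdot babv,\qquad b\cdot cbabc\,v=cbabc\cdot bv .$$
So $cy$ is the least element of $F(u_i,v)$ for $i=7,8,9$.

**The element $u_{10}$.** This amounts to finding a greatest element in $E_J(\sigma)$ for $\sigma\in W_J$. Here $\mu\in E_J(\sigma)$ if and only if erasing all factors $\pi_c$ from a word for $\pi_\mu$ leaves $\pi_\sigma$.

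If $\sigma=\omega_J$, the greatest element is $\omega$. Otherwise $\sigma$ has a unique reduced word $t_1\cdots t_r$. Define $\eta$ by $\pi_\eta=\pi_c\pi_{\omega_1}\cdots\pi_{\omega_r}$, where $\omega_i$ is the longest element of $\langle t_i,c\rangle$. Then $\eta\in E_J(\sigma)$. A reduced word of any $\mu\in E_J(\sigma)$ splits into consecutive factors lying in $\langle c\rangle,\langle t_1,c\rangle,\dots,\langle t_r,c\rangle$. Hence $\mu\le\eta$. ∎

### 6.2. Reductions and obstructions

**Lemma 6.2.** *If $(W,J)$ has the interval property, then so do the following pairs:*

- **(R1)** *$(W_K,J\cap K)$, for any $K\subseteq S$;*
- **(R2)** *$(W,J_1)$, for any connected component $J_1$ of $J$;*
- **(R3)** *$(W_J,J\setminus\{b\})$, if there is a single white node $c$ and its only neighbour is $b$;*
- **(R4)** *$(W_{S\setminus\{a\}},\{b\})$, if $J=\{a\}$, the only neighbour of $a$ is $b$, and $m(a,b)=3$.*

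*Proof.* (R1) is immediate. For (R2), given $u\in W^{J_1}$, choose $x\in W_{J\setminus J_1}$ with $ux\in W^J$, and apply Lemma 3.2.

For (R3), let $u\in W_J$ have no right descent in $J\setminus\{b\}$. Then $uc\in W^J$, and Lemma 3.2 applies to $J\setminus\{b\}$ with $x=c$.

For (R4), let $u\in W_{S\setminus\{a\}}$ satisfy $ub>u$. Then $uab\in W^{\{a\}}$. The identity $\hat\pi_a\hat\pi_b\pi_a=\pi_b(\pi_{ab}-\pi_a)$ gives
$$F(uab,a)=F(u,b)\cdot\{a,ab\},$$
with all products reduced. A least element of this set has the form $\eta a$, and then $\eta$ is the least element of $F(u,b)$. ∎

**Lemma 6.3.** *The following pairs do not have the interval property. In O1–O4 the diagram is a path with nodes in alphabetical order. Edges with no specified label may have any label at least 3.*

| | diagram | black nodes | $u$ | $s$ | $y_1$ | $y_2$ |
|---|---|---|---|---|---|---|
| O1 | $a,b,c$; $m(a,b)\ge4$ | $a$ | $bacb$ | $a$ | $cba$ | $aba$ |
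| O2 | $a,b,c$; $m(a,b)=3$, $m(b,c)\ge5$ | $a$, or $a,b$ | $bcbabcbc$ | $a$ | $cbcba$ | $abcba$ |
| O3 | $a,b,c$; $m(a,b)\ge6$, $m(b,c)=3$ | $a,b$ | $bacbabc$ | $a$ | $ababa$ | $cbaba$ |
| O4 | $a,b,c,d$ of type $F_4$ | $a,b,c$ | $cbadcbcd$ | $a$ | $dcba$ | $bcba$ |
| O5 | $b$ joined to $a,c,c'$; $a$ a leaf | $a$ | $bcc'ab$ | $a$ | $cba$ | $c'ba$ |
| O6 | star with centre $b$, leaves $a,a',c$; $m(b,c)=3$ | $a,a',b$ | $cbaa'bc$ | $b$ | $bacb$ | $ba'cb$ |
| O7 | the same star; $m(b,c)\ge4$ | $a,a',b$ | $baa'cbc$ | $b$ | $abcb$ | $a'bcb$ |

*Proof.* We first check that $u\in W^J$. Except in O2 and O4, the word $u$ is rigid, and its only right descent is its last letter, which is white. In the two remaining cases we have the factorizations
$$\text{O2:}\quad u=bcba\cdot bcbc,\qquad ua=bacbcba\cdot bc;$$
$$\text{O4:}\quad u=cba\cdot dcbcd,\qquad ua=cbdcba\cdot bcd .$$
All factors are rigid. Each first factor has $a$ as its only right descent, and no second factor involves $a$. So these products are reduced, and the only right descent of $u$ is again white.

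Now $F(u,s)=\{y\le us:\ y\not\le u\}$. The words $y_1$ and $y_2$ are rigid and have the same length. The subword property shows that both belong to $F(u,s)$. It also shows that every element covered by $y_1$ is below $u$; in O6 this uses $bcb=cbc$. So $y_1$ is minimal in $F(u,s)$ and is not below $y_2$. ∎

**Lemma 6.4.** *The following pairs do not have the interval property.*

- **O8.** *A path with $n\ge3$ and $m_1\ge4$, where either $J=\{s_1,\dots,s_{n-2}\}$, or $J=\{s_1,\dots,s_{n-1}\}$ and $m_{n-1}\ge4$.*
- **O9.** *$(\mathfrak S_n,\{s_1,s_{n-1}\})$ for $n\ge5$.*
- **O10.** *$(B_n,\{s_1,s_2\})$ for $n\ge4$.*
- **O11.** *$H_4$ with $W_J=H_3$.*

*Proof.* **O8.** Let $z=(s_3s_2)(s_4s_3)\cdots(s_ns_{n-1})$, followed by $s_n$ in the second case. This word is rigid and its only right descent is white. Put $u=s_2s_1z$. Then $u=s_2s_1s_3s_2\cdot x$ with $x\in\langle s_3,\dots,s_n\rangle$.

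By O1 and Lemma 3.2, $us_1>u$ and $F(u,s_1)$ has no least element. The other right descents of $u$ are those of $z$, so $u\in W^J$.

**O9.** Let $L=S\setminus J$. An element $y\in W^L$ is determined by the pair $(y(1),y(n))$. The Bruhat order is increasing in the first entry and decreasing in the second.

Take $u=2,n,\dots,1,4$ and $v=s_1s_{n-1}$. Then $F(u,v)\cap W^L$ consists of the pairs with $y(1)\ge3$ and $y(n)\le3$. It contains $(3,2)$ and $(4,3)$. A common lower bound in this set would be $(3,3)$, which is impossible.

**O10.** Use signed permutations of $1<\dots<n<\bar n<\dots<\bar1$. An element $y\in W^L$ is determined by $(i,j)=(y(1),y(2))$, where $j\ne i,\bar i$. The Bruhat order compares the three quantities $i$, $\min(i,j)$ and $\max(i,j)$.

Let $u$ begin with $2,\bar4,\bar1$, and let $v=s_1s_2s_1$. Then $F(u,v)\cap W^L$ consists of the pairs with $i\ge\bar3$ and $3\le j\le\bar4$. It contains $(\bar2,3)$ and $(\bar3,4)$. A common lower bound in this set would be $(\bar3,3)$, which is impossible.

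**O11.** Let the path be $a,b,c,d$, with $m(a,b)=5$ and $d$ white, and take $v=\omega_J$. The elements of $F(u,v)$ have the form $x\omega_J$ with $x\in W^J$, and we list only $x$.

Represent $x$ by the coordinates of $x\varpi_d$ on the fundamental weights. A generator lengthens $x\omega_J$ exactly when its coordinate is positive. Let $\phi$ be the golden ratio. The suffixes $x_0,\dots,x_9$ of $abacbabcd$ have coordinates
$$\begin{gathered}(0,0,0,1),\ (0,0,1,-1),\ (0,1,-1,0),\ (\phi,-1,0,0),\ (-\phi,\phi,0,0),\\ (1,-\phi,\phi,0),\ (1,0,-\phi,\phi),\ (-1,\phi,-\phi,\phi),\ (\phi,-\phi,0,\phi),\ (-\phi,1,0,\phi).\end{gathered}$$
Also, $ax_5$ has coordinates $(-1,0,\phi,0)$. Formula (3.1) gives $F(x_i,v)=\{x_{i-1},x_i\}$ for $1\le i\le9$, except that $F(x_7,v)=\{x_5,x_6,ax_5,x_7\}$. Two more steps give
$$F(dbx_9,v)=\{x_9,\ bx_9,\ dx_9,\ dbx_9\}.$$
The $c$-coordinates of these four elements are $0$, $1$, $\phi$ and $1+\phi$. So $cdbx_9\in W^J$, and $F(cdbx_9,v)$ has two elements of minimal length, $bx_9$ and $dx_9$. ∎

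### 6.3. Proof of Theorem 1.3

By Proposition 6.1, only necessity remains. Suppose that $(W,J)$ has the interval property and has rank $n\ge3$. We use (R1) without further mention.

**Step 1. Each black component is a tree, joined to the white nodes by a single edge.** List $S$ by decreasing distance from the set of white nodes, and let $u$ be the product of the generators in this order. Every black node has a later neighbour, so $u\in W^J$.

Suppose that a black node $b$ has two later neighbours $a$ and $c$. Then $ab$ and $cb$ belong to $F(u,b)$, while their common lower bounds $e$ and $b$ do not. So every black node has exactly one later neighbour. A component with $r$ nodes is therefore incident to exactly $r$ edges, which proves the claim.

**Step 2. Each black component is a path, attached at one end.** Let $b$ be the node of the component that has a white neighbour. By O6 and O7, it has at most one black neighbour. Restrict to the component and its white neighbour, apply (R3), and conclude by induction on the size of the component.

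**Step 3. The diagram is a path.** Choose a black component. By (R2), we may make all other nodes white. Delete all of the component except its attached end $a$, which becomes a leaf.

Let $b$ be the neighbour of $a$. By O5, it has at most one other neighbour. If it has one, then $m(a,b)=3$ by O1, and (R4) lets us repeat the argument from $b$.

So the diagram is a path $s_1,\dots,s_n$. The chosen component is $\{s_1,\dots,s_k\}$, and $m_i=3$ for $k\le i\le n-2$. If $k\le n-2$, the argument also shows that the last three nodes have the interval property with only $s_{n-2}$ black.

**Step 4. The case $J=\{s_1,\dots,s_k\}$ with $k\le n-2$.** Applying O8 to $s_i,\dots,s_{k+2}$ gives $m_i=3$ for $i\le k$. By Step 3 and O2, $m_{n-1}\le4$. So $W$ is $A_n$ or $B_n$. In the second case, O10 applied to $s_{k-1},\dots,s_n$ excludes $k\ge2$.

**Step 5. The case of a disconnected $J$.** By Steps 1 and 3, there are two components, one at each end of the path. By (R2), Step 4 applies from both ends, so all labels equal $3$. By O9, there is only one white node.

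**Step 6. The case $J=\{s_1,\dots,s_{n-1}\}$.** By (R1) and (R3), every subpath has the interval property when only its last node is white. By O8, at most one label exceeds $3$. If none does, then $W=A_n$.

Suppose that $m_i\ge4$ with $i\ge2$. Then $m_i=4$ by O2, and $i=n-1$ by O4. We obtain $(B_n,\{s_1,\dots,s_{n-1}\})$.

Suppose that $m_1\ge4$. Then $m_1\le5$ by O3. If $m_1=5$, then $n=3$ by O11, and we obtain $(H_3,I_2(5))$. If $m_1=4$, the pair is $(B_n,B_{n-1})$, and $n\le4$ by Proposition 5.4.

These are the pairs listed in Theorem 1.3. ∎

## 7. Perspectives

Theorems 1.2 and 1.3 decide when every product in a given family is a sum over an interval. In the families where this fails, we have not characterized the individual elements $\sigma$ that still give an interval. Products that alternate several times between the operators $\pi$ and $\hat\pi$ are not treated here either.
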